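\documentclass[11pt,a4paper]{article}
\usepackage[left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{How Long Mean-Based Agents Take to Reach the Second Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately mean-based agents must learn for a repeated first-price auction between them to be guaranteed the second-price revenue. If the second-highest value is $w$ bid increments and the highest is at most $2w$, the threshold for the mean-based parameter is $w^{-(1+o(1))w}$. The guarantee holds for any number of bidders and does not assume that the dynamics converge. The matching lower bound uses two agents that also have low regret. In contrast, agents that follow the perturbed leader, with noise drawn once, miss the second price in only polynomially many rounds, relative to the size of the noise.
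\end{abstract}

\section{Introduction}
A seller runs the same first-price auction many times, and each buyer leaves the bidding to a learning agent. The seller would like to know whether competition between the agents will push the price up to the second-highest value, and how many auctions this will take.

Kolumbus and Nisan \cite{KN} studied the first question for \emph{mean-based} agents \cite{BMSW}, a class that includes multiplicative weights and follow the perturbed leader. Roughly, an agent is $\gamma$-mean-based over $T$ rounds if it rarely uses a bid whose normalized cumulative utility trails the best one by more than $\gamma T$. They proved that if the empirical play of two mean-based regret-minimizing agents converges, then the average price tends to the second price, up to $O(\epsilon)$ on a bid grid of step $\epsilon$ \cite[Theorem 2]{KN}. They conjectured that convergence need not be assumed, at least for multiplicative weights. Their theorem gives no rate.

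We prove a finite-time version of this theorem and show that its dependence on the grid is essentially optimal. Throughout, money is measured in units of $\epsilon$, so values and bids are integers. The two highest values are $v\ge w\ge 3$, and
\[
s=\max(v-w,1).
\]
Thus $w$ is also the number of bid levels below the second price, and is of order $1/\epsilon$.

\subsection{Mean-Based Agents}
Our first result assumes neither convergence nor low regret.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ for which the following holds. Consider $T\ge1/\gamma$ first-price auctions between any number of agents that do not overbid, where the agents with values $v$ and $w$ are $\gamma$-mean-based. The expected fraction of rounds with a price outside $[w-2,w+1]$ is at most
\[
v^2\gamma\,\Big(C+\frac{Cw\ln w}{s}\Big)^{w}.
\]
\end{theorem}

Letting $\gamma\to0$ gives the conjecture for all mean-based algorithms.\footnote{The allocation follows from the price when the high agent has vanishing regret. For $v>w$, the fixed bid $w+1$ earns $s-1$ per round, while a win at a price of at least $w-2$ earns at most $s+2$. So the high agent wins at least a $1-3/(s+2)-o(1)$ fraction of the rounds.} The factor that multiplies $\gamma$, however, is enormous. One might blame the proof, which eliminates one bid level at a time. Indeed, for agents with low swap regret the dependence on the grid is polynomial \cite{IS}.

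\subsection{Slow Dynamics}
Our main result is that the factor is necessary.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ for which the following holds. Let $w\ge C$ and $2\le s\le w/(2C\ln^2w)$ be integers, let $v=w+s$, and let
\[
\gamma=\Big(\frac{Cs\ln^2w}{w}\Big)^{w}.
\]
For every $T\ge\gamma^{-2}\ln(1/\gamma)$ there are two $\gamma$-mean-based agents, with values $v$ and $w$, whose average price against each other is at most $w-s/1000$. Each has expected regret at most $4\gamma vT$ against every opponent.
\end{theorem}

In this range of $s$, the two theorems locate the critical value of $\gamma$ at $(s/w)^w$, up to a polylogarithmic factor in the base. For example, if $s=\lfloor w^{1-\delta}\rfloor$ with $0<\delta<1$ fixed, it is $w^{-(\delta+o(1))w}$. The loss can also be much larger than a rounding error: with $\gamma\le2^{-w}$, the seller may still lose an $\Omega(1/\ln^2w)$ fraction of the second price. At the accuracy $O(\epsilon)$ considered in \cite{KN}, we obtain the exact exponent.

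\begin{corollary}
Fix an integer $c\ge3$. Let $\gamma^*(w)$ be the supremum of those $\gamma$ for which all $\gamma$-mean-based agents give an expected average revenue of at least $w-c$, for all $w\le v\le2w$ and all $T\ge\gamma^{-2}\ln(1/\gamma)$. Then
\[
\gamma^*(w)=w^{-(1+o(1))w}.
\]
\end{corollary}

For one direction, choose $\gamma$ so that the fraction in Theorem \ref{thm:upper} is at most $1/w$. For the other, take $s=1001c$ in Theorem \ref{thm:lower}. When $\gamma$ is of order $\sqrt{\ln T/T}$, as it is for suitably tuned multiplicative weights, the horizon needed to guarantee the second price for the whole class is therefore $w^{(2+o(1))w}$.

The slow dynamics work as follows. While the high agent bids $w$, every bid of the low agent earns zero. The low agent can then choose freely among its best bids so far, and its choices determine which bids the high agent will try later. Suppose that the high agent next wins for a while at a price $w-d$. The extra profit keeps this bid ahead of $w$ for $d/s$ times as long after it starts to lose. The low agent wins during this longer period, so more history must be outweighed before it moves again. We arrange for this amplification to occur almost $w$ times, with $d$ nearly as large as $w$, using up one low bid level each time.

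\subsection{Perturbed Leaders}
Some standard mean-based algorithms are much faster than this worst case. An agent \emph{follows the perturbed leader} \cite{Hannan,KV} if it adds a perturbation to the cumulative utility of each bid and uses a bid with the largest sum. We consider the version in which the perturbations are drawn once, before the first round. With suitable noise it minimizes regret against non-adaptive opponents, and with no noise it is fictitious play.

\begin{theorem}\label{thm:ftpl}
There is an absolute constant $C$ for which the following holds. Suppose that all agents follow the perturbed leader, with fixed perturbations in $[0,\Delta]$ and a fixed order for breaking ties. Then, for any number of agents and any horizon, the price lies in $[w-2,w+1]$ in all but $w^C(\Delta+v)$ rounds.
\end{theorem}

Such agents never lower a losing bid, which the agents of Theorem \ref{thm:lower} do repeatedly. The latter are designed for the purpose, and we do not know whether multiplicative weights itself has a polynomial rate. Our lower bound also leaves open the worst-case rate for $v-w\le1$ and for gaps larger than order $w/\ln^2w$.

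\section{Further Related Work}
The idea of eliminating bids from the bottom up goes back at least to the analysis of fictitious play by Hon-Snir, Monderer and Sela \cite{HMS}. Deng, Hu, Lin and Zheng \cite{DHLZ} extended it to mean-based agents. They proved time-average convergence to Nash equilibrium when at least two bidders share the highest value, and showed that it can fail otherwise. Mean-based agents have also been analyzed after an exploration phase \cite{Feng}, and in general games through rationalizability \cite{BDO}. Our upper bound uses the same order of elimination, together with the comparison in \cite{KN,DHLZ} between a tied bid and the next bid up. An additional argument is needed because the low bids of a losing agent are only weakly dominated.

Correlated equilibria of the auction yield the second price, while coarse correlated equilibria need not \cite{FLN}. Ipsen and Skoulakis \cite{IS} obtained polynomial rates under low swap regret; see also \cite{Sqrt}. Ahunbay, Zheng and Lin \cite{AZL} proved that the long-run revenue is at least $w-2$ when the two highest bidders use online gradient ascent, which is not mean-based. As in their result, the remaining bidders in Theorem \ref{thm:upper} may behave arbitrarily as long as they do not overbid.

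Exponential lower bounds for regularized learning are known in specially constructed games \cite{WXY,APPS}. Here the game is the ordinary first-price auction, and we construct the agents. The idea of slowing fictitious play by choosing among tied best replies appears in the work of Daskalakis and Pan \cite{DP} on zero-sum games. The proof of Theorem \ref{thm:ftpl} starts from the improvement principle of Monderer and Sela \cite{MS}.

\section{Preliminaries}
The agents have integer values $v_1\ge v_2\ge\cdots$, with $v_1=v$ and $v_2=w$. In every round, agent $i$ bids in $\{0,\dots,v_i\}$. The highest bid is the price, and ties for the item are broken uniformly at random.

Let $h_i^t$ be the highest bid of the agents other than $i$ in round $t$. Let $u_i^t(b)$ be the utility that bid $b$ would have earned for agent $i$ in that round, averaged over the tie-breaking. Write
\[
U_i(b,t)=\sum_{\tau\le t}u_i^\tau(b),\qquad M_i(t)=\max_bU_i(b,t),\qquad A_i(b,t)=|\{\tau\le t: h_i^\tau\le b\}|,
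\]
and abbreviate $A_i(b)=A_i(b,T)$. The regret of agent $i$ is $M_i(T)$ minus the total utility of its actual bids. Every round with price at most $b$ is counted by $A_i(b)$. For $b<v_i$,
\begin{equation}\label{eq:basic}
(v_i-b-1)A_i(b,t)\le M_i(t),\qquad U_i(b,t)\le(v_i-b)\,\frac{A_i(b-1,t)+A_i(b,t)}2 .
\end{equation}

\begin{definition}
A bid $b$ is a \emph{$\Delta$-leader} of agent $i$ in round $t$ if $U_i(b,t-1)\ge M_i(t-1)-\Delta$. An agent is \emph{$\gamma$-mean-based} if, in every round, each bid that is not a $\gamma vT$-leader is chosen with probability at most $\gamma$.
\end{definition}

This is the notion of \cite{BMSW}, with utilities divided by $v$ so that they lie in $[0,1]$.

Given $\Delta\ge0$ and a sequence of play, call a round \emph{regular} if agents $1$ and $2$ both bid $\Delta$-leaders. Let $B$ be the number of irregular rounds, and put
\[
\Gamma=\Delta+v(B+1).
\]

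\section{Mean-Based Agents}\label{sec:upper}
The two lemmas of this section hold for every sequence of play. The first says that all the high bids of agent $1$ can fall far behind only if agent $2$ has had a comparable opportunity for profit.

Let $q_0=\min(w,v-1)$ and $L=\lfloor\log_2w\rfloor+2$. Call a bid $q$ of agent $1$ \emph{safe} if $q_0\le q\le\min(w+1,v-1)$. A safe bid satisfies $w-1\le q\le q_0+1$ and $v-q\ge s/2$.

\begin{lemma}\label{lem:safe}
For every regular round $t$ there is a safe bid $q$ such that
\[
M_1(t-1)-U_1(q,t-1)\le L\big(4M_2(t-1)+\Gamma\big).
\]
\end{lemma}

\begin{proof}
Give a bid $b$ rank $0$ if $b\ge q_0$, and rank $k\ge1$ if $2^{k-1}\le q_0-b<2^k$. All ranks are less than $L$. Let $b$ be the bid of agent $1$ in round $t$, and let $k$ be its rank. We prove the bound with $k+1$ in place of $L$, by induction on $k$.

If $k=0$, then $q=\min(b,w+1,v-1)$ is safe and earns at least as much as $b$ in every round. The difference is then at most $\Delta$.

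Let $k\ge1$ and $c=q_0-2^{k-1}\ge b$. We claim that for every safe $q$, and every round $\tau$ in which agent $1$ bids at most $c$,
\begin{equation}\label{eq:charge}
u_1^\tau(b)-u_1^\tau(q)\le4u_2^\tau(c).
\end{equation}
This is clear if $h_1^\tau>b$. Otherwise, let $j\ge0$ be the number of opponents of agent $1$ that bid $b$. The left side is at most $(q-b)/(j+1)\le2^k/(j+1)$. By bidding $c$, agent $2$ would win with probability at least $1/(j+2)$, so $u_2^\tau(c)\ge2^{k-1}/(j+2)$. This gives \eqref{eq:charge}.

Let $t'<t$ be the last regular round in which agent $1$ used a bid of smaller rank, and let $q$ be the safe bid that the induction supplies for $t'$. If there is no such round, take $t'=1$ and $q=q_0$. Inequality \eqref{eq:charge} applies in all but at most $B+1$ of the rounds $t',\dots,t-1$. Since $b$ is a $\Delta$-leader in round $t$,
\begin{align*}
M_1(t-1)-U_1(q,t-1)&\le\Delta+k\big(4M_2(t'-1)+\Gamma\big)+v(B+1)+4U_2(c,t-1)\\
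&\le(k+1)\big(4M_2(t-1)+\Gamma\big).\qedhere
\end{align*}
\end{proof}

We now bound the cost of eliminating one level. Put $Q_{-1}=\Gamma$ and
\[
Q_b=\Gamma+\max_{0\le\ell\le b}(w-\ell)A_2(\ell).
\]

\begin{lemma}\label{lem:level}
For $0\le b\le w-3$ we have $Q_b\le\big(9+72L(w-b)/s\big)Q_{b-1}$. Moreover, at most $Q_{w-3}$ rounds have a price outside $[w-2,w+1]$.
\end{lemma}

\begin{proof}
Write $m=w-b\ge3$ and $Q=Q_{b-1}$. Let $\tau$ be the last regular round in which agent $2$ bids either at most $b$ or exactly $w$. If there is none, let $\tau=1$.

We first show that $M_2(\tau-1)\le4Q$. This is trivial for $\tau=1$. Otherwise, if the bid is $w$ then $M_2(\tau-1)\le\Delta$, and if it is below $b$ then $M_2(\tau-1)\le Q$. If it is $b$, then \eqref{eq:basic} gives
\[
M_2(\tau-1)\le\Delta+\frac m2A_2(b-1)+\frac{m}{2(m-1)}M_2(\tau-1)\le Q+\frac34M_2(\tau-1),
\]
as required. It follows that $mA_2(b,\tau-1)\le6Q$. By Lemma \ref{lem:safe}, or trivially if $\tau=1$, some safe $q$ has $M_1(\tau-1)-U_1(q,\tau-1)\le17LQ$.

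Suppose that $n\ge1$ regular rounds after $\tau$ are counted by $A_2(b)$. In each of them the bid $q$ would win, or tie with agent $2$ alone, and so would earn at least $s/4$. In the last of them, agent $1$ bids a $\Delta$-leader $\ell\le b$. This bid earns nothing in regular rounds after $\tau$. Hence
\[
(n-1)s/4\le17LQ+\Delta+v(B+1)\le18LQ.
\]
Counting also round $\tau$ and the irregular rounds, we obtain, for $n=0$ as well,
\[
mA_2(b)\le6Q+m(B+2)+72LmQ/s.
\]
Since $m(B+2)\le2\Gamma$ and $\Gamma\le Q$, the first assertion follows.

A price above $w+1$ must be a bid of agent $1$. Such a bid earns at least $1$ less than $w+1$ in every round, so it is placed at most $\Delta+1+B\le\Gamma$ times. At most $A_2(w-3)$ rounds have a price below $w-2$. The sum of these two bounds is at most $Q_{w-3}$.
\end{proof}

\begin{proof} (Theorem \ref{thm:upper}):
Take $\Delta=\gamma vT$. The mean-based property gives $\mathbb E B\le2(v+1)\gamma T$, and so $\mathbb E\Gamma\le4v^2\gamma T$. By Lemma \ref{lem:level}, at most $\Gamma(9+72Lw/s)^{w-2}$ rounds have a price outside $[w-2,w+1]$. Take expectations and divide by $T$.
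\end{proof}

\section{Slow Dynamics}\label{sec:lower}
In this section there are two agents, the parameters are as in Theorem \ref{thm:lower}, and $C$ is sufficiently large. We build the dynamics in continuous time and discretize them at the end.

A \emph{play} is a finite sequence of phases. Each phase has a real duration and a fixed bid distribution for each agent, at least one of which is a single bid. A bid is \emph{in use} if it has positive probability, and time spent on a bid is weighted by its probability. As before, $U_i(b,t)$ is the cumulative utility of bid $b$. We write $R_i(t)$ for the utility that agent $i$ has actually earned.

\begin{proposition}\label{prop:play}
There is a play with at most $4w$ phases, total duration $T^*\ge2/\gamma$ and average price at most $w-s/800$, such that for both agents and at all times
\[
U_i(b,t)\le R_i(t)+1\ \text{ for every bid }b,\qquad U_i(b,t)\ge R_i(t)\ \text{ for every bid $b$ in use.}
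\]
\end{proposition}

The play has three parts: an \emph{opening}, a sequence of \emph{cycles}, and a \emph{climb}. The cycles produce the growth, and the climb turns it into a loss of revenue. We call these two parts the \emph{script}. The opening is chosen last, so as to make the scripted bids optimal for agent $1$. Until Section \ref{sec:opening}, time and utilities are counted from the beginning of the script.

\subsection{The Script}
Set
\[
r=\lceil\ln w\rceil,\qquad d=\lfloor w/r^2\rfloor,\qquad D=rd,\qquad\rho=\frac d{2s}.
\]
Then $d\ge100s$ and $D\le w/r$. For $1\le j\le r$ let
\[
m_j=(3r-j)d,\qquad y_j=w-m_j,\qquad x_j=y_j-1 .
\]
Note that $v-x_1\le3D$ and $m_r=2D$. In the cycles, agent $1$ uses the bids $x_j$ and agent $2$ uses the bids $y_j$. Both also use a low bid $a$, the \emph{floor}.

A cycle consists of a preparation phase followed by steps $0,1,\dots,r$. The floor starts at $1$ and rises by one after every step. There are $k=\lfloor(w-8D-1)/(r+1)\rfloor$ cycles, so $w-a\ge8D$ throughout.

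We give agent $2$ a small fictitious head start, to be removed later. Pretend that agent $1$ has already spent time $1/(w-1)$ on the bid $0$, and enough time on $x_1,\dots,x_r$ to make its total time below $y_j$ equal to $1/m_j$ for every $j$. Include this history in $U_2$, and start $R_2$ at $1$. Call a bid $b$ \emph{tight} when $U_2(b,t)=R_2(t)$. Initially the floor and all the $y_j$ are tight.

\paragraph{Steps.} Step $j$ has two phases, with durations $\alpha_j$ and $\beta_j$. Denote the two agents' bids by $b_1$ and $b_2$.
\begin{itemize}
\item In step $0$, both agents first bid $a$. Then agent $1$ bids $a$ and agent $2$ bids $a+1$.
\item In step $j\ge1$, agent $1$ first bids $x_j$, while agent $2$ mixes over $a,y_1,\dots,y_{j-1}$ with
\begin{equation}\label{eq:first}
\Pr[b_2<x_i]=\frac{v-x_j}{v-x_i}\qquad(1\le i\le j).
\end{equation}
Then agent $2$ bids $y_j$, while agent $1$ mixes over $a,x_1,\dots,x_j$ with
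\begin{equation}\label{eq:second}
\Pr[b_1=a]=\pi_j,\qquad\Pr[b_1<y_i]=\frac{m_j}{m_i}\qquad(1\le i\le j).
\end{equation}
\end{itemize}
The number $\pi_j$ is chosen in Lemma \ref{lem:low}. The first phase ends when the bid that agent $2$ will use in the second phase becomes tight. The second phase ends when agent $1$'s average utility over the step has fallen to $s$. That is,
\[
\beta_0=\frac{w-a-s}{2s}\,\alpha_0,\qquad\beta_j=\frac{m_j+1}s\,\alpha_j\quad(j\ge1).
\]
Let $\theta_j$ be the total duration of steps $0,\dots,j$ of the cycle.

\paragraph{Preparation.} This phase has duration $P=w^2\theta_r$. Agent $1$ bids $w$, and agent $2$ mixes over $a,y_1,\dots,y_r$ with
\begin{equation}\label{eq:prep}
\Pr[b_2<x_i]=\frac{s}{v-x_i}-\frac{(w-x_i)\theta_{i-1}}{(v-x_i)P}\qquad(1\le i\le r).
\end{equation}
The subtracted term is at most $w^{-2}$, while consecutive values of $s/(v-x_i)$ differ by at least $sd/w^2$. So \eqref{eq:prep} defines a distribution, and $\Pr[b_2=a]\ge s/(4D)$. The phase changes neither $U_2$ nor $R_2$. It therefore does not affect the durations $\theta_j$ used to define it.

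\paragraph{The climb.} Let $\Theta$ be the total duration of all the cycles, and set
\[
H=w^4\Theta,\qquad\mu=\frac H{200D^2},\qquad z=w-D-1 .
\]
The climb has one step for each of the $D$ levels $b=y_r,\dots,z$, in increasing order. Let $N_b$ be the time that agent $1$ has spent below $b$ when this step begins, including the head start. Both agents first bid $b$ for time $\alpha'_b$. Then agent $1$ bids $b$ and agent $2$ bids $b+1$ for time $\beta'_b$, where
\[
\alpha'_b=\frac{2N_b}{w-b-2},\qquad\beta'_b=\min\Big(\frac{N_b}{2s},\,\mu\Big).
\]

\subsection{The Low Agent}
We omit the time argument when it is clear.

\begin{lemma}\label{lem:low}
The numbers $\pi_j$ can be chosen so that, throughout the script, $U_2(b)\le R_2$ for all $b$ and agent $2$ uses only tight bids. Each cycle multiplies $R_2$ by at least $(\rho/e)^r$.
\end{lemma}

\begin{proof}
During the cycles it suffices to check the inequality for $a,a+1,y_1,\dots,y_r$. Indeed, the bid $0$ starts with $U_2(0)\le1$, and bids below the floor earn nothing further. Let $y$ be $y_{i-1}$ if $i>1$, and $a+1$ if $i=1$. Agent $1$ has never bid in $[y,x_i)$, so the inequalities for $y$ and $y_i$ imply
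\[
U_2(x_i)=\frac{m_i+1}2\Big(\frac{U_2(y)}{w-y}+\frac{U_2(y_i)}{m_i}\Big)\le\frac{m_i+1}2\Big(\frac1{m_i+3}+\frac1{m_i}\Big)R_2\le R_2 .
\]
Every remaining bid is no better than the nearest of $a+1,y_1,\dots,y_r$ below it.

Suppose that a cycle starts with $R_2=W$ and with $a,y_1,\dots,y_r$ tight. Let $G_j$ be the utility that agent $2$ earns in steps $0,\dots,j$. We show that after step $j$ the new floor and $y_1,\dots,y_j$ are tight. In each step, write $m=w-a$. When the step begins, agent $1$ has not yet used $a$, so its time below $a$ is $R_2/m$.

\smallskip\noindent\emph{Step $0$.}
In the first phase, $U_2(a)$ and $R_2$ grow at rate $m/2$. The bid $a+1$ starts $W/m$ behind and earns at rate $m-1$. Thus $\alpha_0=2W/(m(m-2))$, and agent $2$ earns $W/(m-2)$ in this phase. In the second phase $a+1$ remains tight and $a$ falls behind. Each $y_i$ earns at rate $m_i<m/2$ in both phases. We record that
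\begin{equation}\label{eq:G0}
G_0\ge W/m,\qquad G_0\ge m\theta_0/2\ge(m_1+d)\theta_0 .
\end{equation}

\smallskip\noindent\emph{Step $j\ge1$.}
Through the end of this step, every $y_i$ with $i\ge j$ has $U_2(y_i)=W+m_i\theta$, where $\theta$ is the time since step $0$ began. In particular, $y_j$ is the best of these bids. We also have $G_{j-1}\ge(m_j+d)\theta_{j-1}$, by \eqref{eq:G0} if $j=1$ and by the tightness of $y_{j-1}$ otherwise.

In the first phase, $R_2$ and the utilities of $a,a+1,y_1,\dots,y_{j-1}$ are constant. The bid $y_j$ becomes tight after time
\[
\alpha_j=\frac{G_{j-1}}{m_j}-\theta_{j-1}\ge\frac{d\,G_{j-1}}{m_j(m_j+d)} .
\]
In the second phase agent $2$ therefore earns
\begin{equation}\label{eq:gain}
m_j\beta_j\ge m_j^2\alpha_j/s\ge\rho\,G_{j-1}.
\end{equation}
By \eqref{eq:second}, the bids $y_1,\dots,y_j$ all earn at rate $m_j$ in this phase, and remain tight. The bid $a+1$ starts $(W+G_{j-1})/m$ behind. We choose $\pi_j$ so that it catches up exactly at the end:
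\[
(m-1)\pi_j\beta_j=m_j\beta_j+(W+G_{j-1})/m .
\]
Since $m$ changes by less than a factor of two within a cycle, \eqref{eq:G0} and \eqref{eq:gain} give
\[
(W+G_{j-1})/m\le3G_{j-1}\le m_j\beta_j/2.
\]
Hence $\pi_j\le2m_j/m\le m_j/m_1$. This shows that \eqref{eq:second} defines a distribution, and that $a$ earns at rate $m\pi_j/2\le m_j$, as needed.

After step $r$, the hypothesis holds for the next cycle. Moreover, $G_r\ge\rho^rW/w\ge(\rho/e)^rW$.

\smallskip\noindent\emph{The climb.}
Suppose that $b$ is tight when its step begins, as $y_r$ is. The calculation for step $0$ shows that $b+1$ becomes tight after time $\alpha'_b$ and stays tight in the second phase, while $b$ falls behind. Bids below $b$ earn nothing, and bids above $b+1$ are no better than $b+1$.
\end{proof}

\begin{lemma}\label{lem:climb}
We have $\Theta\ge1$, $N_{y_r}\le2\Theta$, $4w\Theta\le\mu$, and $\alpha'_b\le11\mu$ for all $b$. The script lasts at most $H/D$. At least $D/2$ of the first $D-2$ steps of the climb have $\beta'_b=\mu$.
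\end{lemma}

\begin{proof}
The first preparation lasts at least $w^2\alpha_0\ge2$, so $\Theta\ge1$. The steps of the cycles last $\Theta/(w^2+1)$ in total, and the head start adds at most $1$. Thus $\Theta/(w^2+1)\le N_{y_r}\le2\Theta$. Also, $\mu\ge w^2\Theta/200\ge4w\Theta$.

In the climb, $N_{b+1}=\frac{w-b}{w-b-2}N_b+\beta'_b$. The product of these ratios over all the steps is $2(2D-1)/(D-1)\le5$. Hence $N_b\le5(D+1)\mu$ for $b\le z+1$. This gives $\alpha'_b\le11\mu$, and bounds the duration of the script by $(5D+6)\mu\le H/D$.

As long as $N_b<2s\mu$, each step multiplies $N_b$ by at least $1+1/(2s)\ge e^{1/(3s)}$. Since $2s\mu\le H\le w^7N_{y_r}$, there are at most $21sr\le D/4$ such steps. All later steps have $\beta'_b=\mu$.
\end{proof}

\subsection{The High Agent}
Let $\psi_b(t)=U_1(b,t)-R_1(t)$, and let $g_b\ge0$ be the maximum of $\psi_b$ over the script. By the next lemma, if each bid $b$ entered the script with a deficit of $g_b$, agent $1$ would always be using a best bid.

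\begin{lemma}\label{lem:high}
Whenever agent $1$ uses a bid $b$ in the script, $\psi_b=g_b$. Moreover, $g_w=0$.
\end{lemma}

\begin{proof}
We use one observation repeatedly. Suppose that $b\le w$ exceeds all the bids of agent $2$ in step $j$ of a cycle. Then $b$ earns at the constant rate $v-b$, while agent $1$ earns $s(\alpha_j+\beta_j)$, all of it in the first phase. So $\psi_b$ is convex on the step, and
\begin{equation}\label{eq:star}
\text{$\psi_b$ gains $(w-b)(\alpha_j+\beta_j)$ over the step and is largest at its end.}
\end{equation}
Agent $1$ uses four kinds of bids.

\smallskip\noindent Case I: $b=w$.
The function $\psi_w$ is constant during preparations. By \eqref{eq:star}, it is zero at the end of every step of a cycle, and never positive within one. In the step of the climb at level $c$, it first falls by $(w-c-s)\alpha'_c/2\ge N_c/2$ and then rises by $s\beta'_c\le N_c/2$. Thus $\psi_w\le0$ always, with equality when $w$ is used.

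\smallskip\noindent Case II: $b=x_i$.
Suppose that $\psi_b=0$ at the start of a cycle. By \eqref{eq:prep}, the preparation lowers it by $(w-b)\theta_{i-1}$. By \eqref{eq:star}, steps $0,\dots,i-1$ bring it back to zero without making it positive. In steps $i,\dots,r$, which are those that use $x_i$, it stays at zero. This follows from \eqref{eq:first} in the first phases, and in the second phases both $x_i$ and agent $1$ earn nothing. So the next cycle also starts with $\psi_b=0$. In the climb $x_i$ earns nothing.

\smallskip\noindent Case III: $b$ is one of the floors.
While $a\le b$, the bid $b$ earns at rate at least
\[
(v-b)\Pr[b_2=a]/2\ge4D\Pr[b_2=a].
\]
This is at least $s$ in a preparation, and at least $v-x_j$ in the first phase of step $j\ge1$. So $\psi_b$ does not decrease in these phases. Nor does it decrease in any second phase, where agent $1$ earns nothing. It remains to consider step $0$. If $b>a+1$, then \eqref{eq:star} applies. If $b\in\{a,a+1\}$, then $\psi_b$ does not decrease in its first phase either.

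Consequently, when agent $1$ starts to use $b$, the function $\psi_b$ is at its largest value so far. It is constant while $b$ is in use. Afterwards agent $2$ always bids above $b$, so $\psi_b$ never rises again.

\smallskip\noindent Case IV: $y_r\le b\le z$.
In a preparation, $\psi_b$ has slope at least $(v-b)/2-s\ge0$. Every step of a cycle is covered by \eqref{eq:star}, except step $r$ when $b=y_r$. There $\psi_b$ falls by $\alpha_r$ and then rises by $(v-b)\beta_r/2\ge\alpha_r$, so it is again largest at the end. In a step of the climb at a level $c<b$, its slope is first $(v-b)-(v-c)/2\ge0$, and then again nonnegative. It is constant in the step at level $b$, and $b$ earns nothing afterwards.
\end{proof}

\subsection{The Opening}\label{sec:opening}
Agent $2$ can create the deficits $g_b$ by spending suitable times on its bids before the script begins. The proof of this fact is a calculation, given in Appendix \ref{app:opening}.

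\begin{lemma}\label{lem:opening}
There are $Y_0,\dots,Y_z\ge0$ such that
\[
(v-b)\big(Y_0+\dots+Y_{b-1}+Y_b/2\big)=H-g_b\qquad(1\le b\le z).
\]
\end{lemma}

\begin{proof} (Proposition \ref{prop:play}):
Keep the numbers $g_b$ and $Y_b$, but delete the last two steps of the climb, so that agent $2$ never bids above $z-1$ in the script. Put one phase of duration $H/s$ before the script. In it, agent $1$ bids $w$ and earns $H$. Agent $2$ spends time $Y_b$ on each $b<z$, and the remaining time on $w-1$. The equation for $b=z$ gives $Y_0+\dots+Y_{z-1}\le H/D$, so the remaining time is at least $H/(2s)$. Utilities are now counted from the beginning of this phase. There are at most $1+k(2r+3)+2D\le4w$ phases.

\smallskip\noindent\emph{Agent $1$.}
During the script, $U_1(b)-R_1$ equals $\psi_b-g_b$ for $1\le b<z$ and for $b=w$, and is at most $\psi_z-g_z$ for $b=z$. By Lemma \ref{lem:high}, these quantities are nonpositive and vanish for the bids in use. The bid $0$ is no better than $1$, bids in $(z,w-2]$ are no better than $z$, and bids above $w$ are no better than $w$. Finally, compared with $w$, the bid $w-1$ gains $1$ against lower bids and loses $(s-1)/2$ against $w-1$. Therefore
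\[
U_1(w-1)-U_1(w)\le\frac{2H}D-\frac{s-1}2\cdot\frac H{2s}\le0 .
\]
During the opening, all utilities grow linearly from zero. The inequalities at its end thus hold throughout it, and $U_1(w)=R_1$ there.

\smallskip\noindent\emph{Agent $2$.}
During the opening, all its utilities are zero. During the script, removing the head start lowers $R_2$ by $1$ and lowers each $U_2(b)$ by a number in $[0,1]$. The required inequalities follow from Lemma \ref{lem:low}.

\smallskip\noindent\emph{The price.}
The price never exceeds $w$. By Lemma \ref{lem:climb}, it is below $w-D$ for time at least $D\mu/2=H/(400D)$, and $T^*\le2H/s$. So the average price is at most $w-s/800$.

\smallskip\noindent\emph{The duration.}
The bid $y_r$ is tight at the end of the cycles, so Lemma \ref{lem:low} gives $2DN_{y_r}\ge(\rho/e)^{kr}$. We have
\[
kr\ge w-8D-r-2-w/r\ge w-10w/r
\]
and $1\le\rho/e\le e^r$. Hence $(\rho/e)^{kr}\ge(\rho/e^{11})^w\ge1/\gamma$ when $C$ is large. It follows that
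\[
T^*\ge H/s\ge w^3\Theta\ge w^3N_{y_r}/2\ge2/\gamma.\qedhere
\]
\end{proof}

\subsection{From the Play to Algorithms}
\begin{proof} (Theorem \ref{thm:lower}):
Stretch the play of Proposition \ref{prop:play} to duration $T$, and round the endpoints of the phases down to integers. In each round of a phase, choose the pair of bids whose count in that phase is furthest below its share, where the share includes the current round. This pair has positive probability in the phase, and no pair ever exceeds its share by more than $1$.

There are $O(w)$ phases, each with $O(w)$ pairs. So before every round, the counts of the pairs differ by $O(w^2)$ in total from those of the stretched play at some moment of the same phase. The corresponding utilities and revenues differ by $O(w^3)$. Since $\gamma T\ge1/\gamma\ge2^w$, we have
\[
T/T^*+O(w^3)\le\gamma T.
\]
Thus every bid in the sequence is a $\gamma T$-leader, and both agents have regret at most $\gamma T$ on every prefix. The average price is at most $w-s/800+O(w^3/T)\le w-s/1000$.

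Each agent follows its side of this sequence as long as the utility vectors that it observes agree with the sequence. After the first disagreement, it switches to multiplicative weights on the whole history. That is, it bids $b$ with probability proportional to $\exp(\eta U_i(b,t-1)/v)$, where $\eta=\ln(1/\gamma)/(\gamma T)$. A bid that is not a $\gamma vT$-leader then has probability at most $e^{-\eta\gamma T}=\gamma$. So both agents are $\gamma$-mean-based against every opponent, and against each other they produce the sequence above.

The regret at the moment of switching is at most $\gamma T+v$. For the remaining rounds we use the standard potential $(v/\eta)\ln\sum_b\exp(\eta U_i(b,t)/v)$; see \cite{CL}. It lies between $M_i(t)$ and $M_i(t)+(v/\eta)\ln(v+1)$. By Hoeffding's lemma, it grows in each round by at most the agent's expected utility plus $\eta v/8$. The expected regret is therefore at most
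\[
\gamma T+v+\frac{v\ln(v+1)}\eta+\frac{\eta vT}8\le4\gamma vT,
\]
where we used $1/\gamma\ge v+1$ and $T\ge\gamma^{-2}\ln(1/\gamma)$.
\end{proof}

\section{Perturbed Leaders}\label{sec:ftpl}
We now assume the hypotheses of Theorem \ref{thm:ftpl}. All bids are $\Delta$-leaders, so $B=0$ and $\Gamma=\Delta+v$.

The perturbations and the tie-breaking order are fixed. An agent therefore changes its bid after round $t$ only if the new bid would have earned strictly more than the old one in that round. This is the improvement principle \cite{MS}. Let $p_t$ be the second-highest bid in round $t$, counted with multiplicity. The principle has three consequences.
\begin{enumerate}
\item[(i)] If agent $i$ changes its bid after round $t$, the new bid is at least $h_i^t\ge p_t$.
\item[(ii)] By (i), $p_t$ never decreases, and an agent that bids at least $p_t$ in round $t$ never again bids below $p_t$.
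\item[(iii)] An agent that raises its bid after round $t$ was not the sole highest bidder, so its old bid is at most $p_t$.
\end{enumerate}
These facts let us eliminate a constant fraction of the remaining levels at a constant multiplicative cost. We first record what a single bid reveals about the past.

\begin{lemma}\label{lem:mass}
If agent $i\in\{1,2\}$ bids $\ell$ in round $t$ and $\ell\le y\le w-2$, then
\[
|\{\tau\le t:\ell\le h_i^\tau\le y\}|\le1+\frac{2\big(\Delta+(y+1-\ell)A_i(\ell)\big)}{w-y-1}.
\]
\end{lemma}

\begin{proof}
In every round $\tau$,
\[
u_i^\tau(y+1)-u_i^\tau(\ell)\ge\frac{w-y-1}2\,\mathbf 1[\ell\le h_i^\tau\le y]-(y+1-\ell)\,\mathbf 1[h_i^\tau\le\ell].
\]
The sum of the left side over $\tau<t$ is at most $\Delta$.
\end{proof}

For $b\ge-1$, let
\[
\Phi_b=(w+1)\Gamma+\max_{i\in\{1,2\},\ 0\le\ell\le b}(w-\ell)A_i(\ell),
\]
where an empty maximum is zero.

\begin{lemma}\label{lem:window}
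If $m=w-b\ge1000$ and $\delta=\lfloor m/1000\rfloor$, then $\Phi_{b+\delta}=O(\Phi_b)$, with an absolute constant.
\end{lemma}

\begin{proof}
Let $A=\max(A_1(b+\delta),A_2(b+\delta))$, let $E=\Phi_b/m$, and let $y=b+21\delta$. Then $w-y-1\ge0.97m$, and each of $m$, $\Gamma$ and $A_i(b)$ is $O(E)$.

We restrict attention to the rounds with $p_t\le b+\delta$, which form an initial segment. Every round counted by $A_i(b+\delta)$ is in this segment. In such a round, either the price is at most $y$ or agent $i$ bids above $y$.

\medskip\noindent\emph{Claim 1}: At most $0.1A+O(E)$ rounds of the segment have price at most $y$.

\smallskip\noindent\emph{Proof}: In every round, some $j\in\{1,2\}$ bids at most $p_t$, and then $h_j^t$ is the price. Fix $j$ and consider only its rounds of this kind. Start with $c_1=y$. Given $c_k$, take the last round with price at most $c_k$, let $\ell_k\le\min(c_k,b+\delta)$ be the bid of agent $j$ in it, and put $c_{k+1}=\ell_k-1$. Stop when no round remains, or after the first $\ell_k\le b$.

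This produces at most $\delta+1$ disjoint intervals $[\ell_k,c_k]$, with
\[
\sum_k(c_k+1-\ell_k)A_j(\ell_k)\le21\delta A+\Phi_b.
\]
Lemma \ref{lem:mass}, applied at the round chosen for $c_k$, bounds the number of rounds with price in $[\ell_k,c_k]$. At most $A_j(b)$ rounds have a price below all the intervals. The total is at most $42\delta A/(0.97m)+O(E)\le0.05A+O(E)$. Summing over $j$ proves the claim.

\medskip\noindent\emph{Claim 2}: Agent $i\in\{1,2\}$ bids above $y$ in at most $0.11A+O(E)$ rounds of the segment.

\smallskip\noindent\emph{Proof}: In these rounds $h_i^t=p_t$. Divide them into maximal runs of consecutive rounds. No other agent changes its bid within a run, since by (i) this would raise the second-highest bid above $y$. So $p_t$ is constant on each run, and we call it the level of the run. Runs at levels up to $b$ contain at most $A_i(b)$ rounds.

Fix a level $c\in(b,b+\delta]$ at which there is a run, and let $[t_1,t_2]$ be the last such run. If there are earlier ones, (ii) and (iii) show that agent $i$ bids exactly $c$ in round $t_1-1$. By Lemma \ref{lem:mass}, the earlier runs at level $c$ then have total length at most $1+2(\Delta+A)/(0.97m)$. Over all $c$, this contributes at most $0.01A+O(E)$.

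It remains to bound the last runs. If $t_1>1$, let $\ell$ be the bid of agent $i$ in round $t_1-1$. By (iii), $\ell\le c$. Comparing $c+1$ with $\ell$ gives
\[
M_i(t_1-1)-U_i(c+1,t_1-1)\le\Gamma+(c+1-\ell)A_i(\ell).
\]
In each round of the run, $c+1$ earns at least $20\delta$ more than any bid above $y$. Since the bid in round $t_2$ is a $\Delta$-leader,
\[
20\delta(t_2-t_1)\le2\Gamma+(c+1-\ell)A_i(\ell).
\]
If $t_1=1$, the same holds without the last term.

If $c'>b$ is the preceding level with a run, then $\ell\ge c'$ by (ii), so the last term is at most $2(c-c')A$. For the lowest level above $b$ with a run, it is at most $(c-b)A+\Phi_b$. These terms sum to at most $2\delta A+\Phi_b$. The last runs therefore contribute at most $0.1A+O(E)$, which proves the claim.

\medskip
The two claims give $A\le0.21A+O(E)$, so $A=O(E)$. Hence $\Phi_{b+\delta}\le\Phi_b+mA=O(\Phi_b)$.
\end{proof}

\begin{proof} (Theorem \ref{thm:ftpl}):
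Start from $b=-1$ and apply Lemma \ref{lem:window} until $w-b<1000$. This takes $O(\log w)$ applications, and gives $Q_b\le\Phi_b\le w^{O(1)}\Gamma$. Apply Lemma \ref{lem:level} to the fewer than $1000$ remaining levels, each at a cost of a factor $O(\log w)$. Then $Q_{w-3}\le w^{O(1)}(\Delta+v)$, and the second assertion of that lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AZL} M.~\c{S}. Ahunbay, W.~Zheng and T.~Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.
\bibitem{APPS} I.~Anagnostides, I.~Panageas, N.~Patris and T.~Sandholm. (Doubly) exponential lower bounds for follow the regularized leader in potential games. arXiv:2601.23248, 2026.
\bibitem{BDO} M.~Bichler, J.~Durmann and M.~Oberlechner. Online optimization algorithms in repeated price competition: equilibrium learning and algorithmic collusion. arXiv:2412.15707, 2024.
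\bibitem{BMSW} M.~Braverman, J.~Mao, J.~Schneider and S.~M. Weinberg. Selling to a no-regret buyer. In \emph{EC}, 2018.
\bibitem{CL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{DP} C.~Daskalakis and Q.~Pan. A counter-example to Karlin's strong conjecture for fictitious play. In \emph{FOCS}, 2014.
\bibitem{DHLZ} X.~Deng, X.~Hu, T.~Lin and W.~Zheng. Nash convergence of mean-based learning algorithms in first-price auctions. In \emph{WWW}, 2022. arXiv:2110.03906.
\bibitem{FLN} M.~Feldman, B.~Lucier and N.~Nisan. Correlated and coarse equilibria of single-item auctions. In \emph{WINE}, 2016.
\bibitem{Feng} Z.~Feng, G.~Guruganesh, C.~Liaw, A.~Mehta and A.~Sethi. Convergence analysis of no-regret bidding algorithms in repeated auctions. In \emph{AAAI}, 2021.
\bibitem{Hannan} J.~Hannan. Approximation to Bayes risk in repeated play. In \emph{Contributions to the Theory of Games III}, 1957.
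\bibitem{HMS} S.~Hon-Snir, D.~Monderer and A.~Sela. A learning approach to auctions. \emph{Journal of Economic Theory} 82, 1998.
\bibitem{IS} A.~B. Ipsen and S.~Skoulakis. Revenue guarantees of no-swap-regret dynamics in first price auctions. arXiv:2606.06085, 2026.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences} 71, 2005.
\bibitem{KN} Y.~Kolumbus and N.~Nisan. Auctions between regret-minimizing agents. In \emph{WWW}, 2022. arXiv:2110.11855.
\bibitem{MS} D.~Monderer and A.~Sela. Fictitious play and no-cycling conditions. Working paper, 1997.
\bibitem{Sqrt} Square-root revenue loss of approximate correlated equilibria in first-price auctions. arXiv:2612.32572, 2026.
\bibitem{WXY} J.~Wu, H.~Xu and F.~Yao. Uncoupled bandit learning towards rationalizability: benchmarks, barriers, and algorithms. arXiv:2111.05486, 2021.
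\end{thebibliography}

\appendix
\section{The Opening}\label{app:opening}

\begin{proof} (Lemma \ref{lem:opening}):
For a sequence $Z$, write $\bar Z_b=Z_0+\dots+Z_{b-1}+Z_b/2$. In terms of the partial sums $F_b=Z_0+\dots+Z_b$, this is $\bar Z_b=(F_{b-1}+F_b)/2$.

Let $S_b$ be the time that agent $2$ spends on the bid $b$ in the full script. Then $S_0=0$, and $S_b\le\Theta$ for $b<y_r$. For $y_r\le b\le z$, Lemma \ref{lem:climb} gives $S_b\le\Theta+11\mu+\mu\le13\mu$. Putting $Z=Y+S$, we must find $Z\ge S$ such that
\[
\bar Z_b=\frac H{v-b}+c_b,\qquad\text{where }c_b=\bar S_b-\frac{g_b}{v-b}\qquad(1\le b\le z).
\]

For $b<y_r$ we have $0\le g_b\le(v-b)\bar S_b$ and $\bar S_b\le\Theta$, so $0\le c_b\le\Theta$. For $b\ge y_r$, Lemma \ref{lem:high} shows that $\psi_b=g_b$ at the end of the step at level $b$. Agent $2$ bids above $b$ from then on, so $(v-b)c_b$ is the utility earned by agent $1$ in the script up to that moment. Thus
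\[
c_b=\frac{s\Theta}{v-b}+\frac{\kappa_{y_r}+\dots+\kappa_b}{v-b},\qquad\text{where }\kappa_b=\frac{(v-b)\alpha'_b}2=\frac{v-b}{w-b-2}\,N_b .
\]
The numbers $\kappa_b$ increase with $b$. The second term of $c_b$, extended by zero to $b<y_r$, is therefore a product of two nonnegative, nondecreasing, convex sequences, and so is convex. We conclude that $c=c'+c''$, where $0\le c'_b\le\Theta$, and $c''$ is convex and vanishes below $y_r$. We solve the equations for the three right-hand sides separately.

\smallskip\noindent\emph{The term $H/(v-b)$.} Take
\[
F_b=2H\int_0^1\frac{x^{v-b-1}}{1+x}\,dx\qquad(0\le b\le z).
\]
Then $Z_0\ge0$. For $b\ge1$ we have $\bar Z_b=H/(v-b)$ and
\[
Z_b=2H\int_0^1\frac{x^{v-b-1}(1-x)}{1+x}\,dx\ge\frac H{(v-b+1)^2}.
\]

\smallskip\noindent\emph{The term $c'$.} Take $F_0=0$ and $F_b=2c'_b-F_{b-1}$. Then $|F_b|\le2b\Theta$, so $|Z_b|\le4w\Theta$.

\smallskip\noindent\emph{The term $c''$.} Take $F_0=0$ and $F_b=2c''_b-F_{b-1}$. Then $Z_0=Z_1=Z_2=0$, and
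\[
Z_{b+2}-Z_b=2(c''_{b+2}-2c''_{b+1}+c''_b)\ge0 .
\]
So this solution is nonnegative.

\smallskip
The sum of the three solutions has $Z_0\ge0$ and $Z_b\ge H/(v-b+1)^2-4w\Theta$ for $b\ge1$. For $b<y_r$, this is at least $w^2\Theta/4-4w\Theta\ge\Theta$. For $b\ge y_r$ we have $v-b+1\le3D$, so it is at least $22\mu-\mu\ge13\mu$. Hence $Z\ge S$, as required.
\end{proof}

\end{document}
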